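# A division algorithm for conjugation in a free group

Claude

*Autonomous unpublished manuscript*

Laver [10] obtained normal forms for the free left distributive algebra by adjoining a composition operation and then dividing greedily in the larger algebra. Here that method is carried over to group conjugation. Let $F$ be the free group on a set $X$, and write $a*b=aba^{-1}$. The *pure conjugates* are the members of the closure $\mathcal C$ of $X$ under $*$. We solve the problem of recognizing pure conjugates, and we give each of them a normal form.

The closest earlier work is Dehornoy's [3], where unique normal forms are constructed for large families of pure conjugates, assuming a conjecture about a free left distributive system. We neither use nor decide that conjecture. We know of no earlier algorithm for membership in $\mathcal C$. The difficulty is cancellation: a term may have subterms whose values are arbitrarily long compared with its own.

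Theorem 1 collects known facts. The main theorem, Theorem 4, is then proved from two lemmas. It is followed by an explicit basis for the identities of conjugation, and by the answer to an open question about left divisible algebras studied in [7].

A *term* is a term in $*$ with variables from $X$, and $\bar t\in F$ is the value of the term $t$. A *composition* is a finite, possibly empty, sequence of terms, written $S=t_1\circ\cdots\circ t_k$. A term counts as a composition of length one, and $S\circ T$ denotes concatenation. Put
$$\bar S=\bar t_1\cdots\bar t_k,\qquad S*t=t_1*(t_2*\cdots(t_k*t)\cdots).$$
Every term is $S*x$ for a unique composition $S$ and a unique $x\in X$, and its value is $\bar S*x$. Let $\mathcal M$ be the set of values of compositions. Thus $\mathcal M$ is the submonoid of $F$ generated by $\mathcal C$, and
$$\mathcal C=\{g*x: g\in\mathcal M,\ x\in X\}.$$
The division will take place in $\mathcal M$, which plays the part of the algebra $\mathcal P$ of [10].

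An element of $F$ is *quasipositive* if it is a product, possibly empty, of conjugates of members of $X$ by arbitrary elements of $F$. Every member of $\mathcal M$ is quasipositive.

An algebra is *left distributive* if it satisfies $a*(b*c)=(a*b)*(a*c)$. Such an algebra is *left cancellative*, *left divisible*, or a *rack* if its left translations $b\mapsto a*b$ are all injective, all surjective, or all bijective, respectively. When identities are discussed, $X$ is taken to be infinite and $*$ is the only operation.

**Theorem 1.**

(i) *Conjugation is left distributive and idempotent. It also satisfies*
$$(x*y)*((y*x)*z)=((x*y)*y)*(x*z),$$
*which does not follow from those two laws.*

(ii) *The following classes generate the same variety: groups under conjugation, idempotent racks, idempotent left cancellative left distributive algebras, and idempotent left divisible left distributive algebras. The free algebra on $X$ in this variety is $\mathcal C$.*

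(iii) *The identity $S*x=T*y$ holds in all racks if and only if $x=y$ and $\bar S=\bar T$.*

(iv) *It is decidable whether an element of $F$ is quasipositive.*

**Remarks.** Part (i) is due to Larue [9] and to Drápal, Kepka and Musílek [5]. For (ii) and its history see [5], [8], [9] and [12]; the subject is surveyed in [4]. Part (iii) is the description of the free rack [6]. For "only if", evaluate in the rack $F\times X$ with $(g,x)*(h,y)=((g*x)h,y)$, where $S*x$ has the value $(\bar S,x)$. The converse is contained in Lemma 3(ii) below. For (iv) see [11] and [1]; the underlying device of deleting letters goes back to Blank [2]. Of these facts only (iii) will be quoted in proofs.

The main theorem says that *a reduced word is a pure conjugate if and only if its exponent sum is $1$ and all its initial segments are quasipositive.*

A *word* is a finite sequence $w=w_1\cdots w_m$ of letters from $X\cup X^{-1}$, not necessarily reduced, and $\bar w$ is its value in $F$. The letters in $X$ are called positive. When $w$ is understood, $g_i$ denotes the value of $w_1\cdots w_{i-1}$. A set $I$ of positions *divides* $w$ if all its members carry positive letters and deleting them leaves a word of value $1$. The size of $I$ is then the exponent sum of $w$. Dividing sets for two words $u$ and $v$ combine to give a dividing set for $uv$.

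We use the following standard fact. A free reduction of a word of value $1$ to the empty word pairs each letter with an inverse letter, its *partner*, and the subword strictly between two partners has value $1$.

Parts (i) and (iii) of the next lemma are in substance the known solution of the quasipositivity problem. We prove them because the extra information in (ii) is needed later.

**Lemma 2.** *Let $w=w_1\cdots w_m$ be a word.*

(i) *If $I=\{i_1>\cdots>i_k\}$ divides $w$, then*
$$\bar w=(g_{i_1}*w_{i_1})\cdots(g_{i_k}*w_{i_k}).$$

(ii) *Suppose that $I$ divides $w$, and that the adjacent positions $r$ and $n$, in either order, carry $x\in X$ and $x^{-1}$. Let $w'$ result from cancelling these two letters, the other positions keeping their names. If $r\notin I$, then $I$ divides $w'$. If $r\in I$, there is a position $l\notin I$ with $w_l=x$ such that:*

- *$I'=(I\setminus\{r\})\cup\{l\}$ divides $w'$;*
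- *if $i<i'$ are the two positions $l$ and $r$, and $J$ is the set of members of $I$ strictly between them, then either $J$ or $J\cup\{i\}$ divides $w_i\cdots w_{i'-1}$.*

(iii) *$\bar w$ is quasipositive if and only if $w$ has a dividing set. This can be decided for all segments of $w$ together in $O(m^3)$ steps.*

*Proof.* (i) The case $k=0$ is clear. Otherwise write $w=uxv$ with $x$ in position $i_1$. Then $\bar w=(\bar u*x)\,\overline{uv}$. The other members of $I$ lie in $u$ and divide $uv$, so induction applies.

(ii) Let $v$ be the word left when $I$ is deleted from $w$. If $r\notin I$, the two cancelled letters are adjacent in $v$, and the assertion follows.

Suppose $r\in I$, and let $l$ be the partner of $n$ in $v$. Then $v$ has the form $axbx^{-1}c$ or $ax^{-1}bxc$, where the displayed letters occupy the positions $l$ and $n$, and $\bar b=1$. Hence $abc$ has value $1$. This is the word left when $I'$ is deleted from $w'$.

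Recall that $n$ is adjacent to $r$. If $n$ is not between $i$ and $i'$, then deleting $J\cup\{i\}$ from $w_i\cdots w_{i'-1}$ leaves $b$. If $n$ is between them, then deleting $J$ leaves $xbx^{-1}$ (when $i=l$) or $xx^{-1}b$ (when $i=r$). In each case the value is $1$.

(iii) One direction is (i). Conversely, a quasipositive element is the value of a word $u_1x_1u_1^{-1}\cdots u_kx_ku_k^{-1}$, and the positions of the $x_j$ divide this word. By (ii) its reduced word has a dividing set. Inserting a pair of adjacent inverse letters preserves a dividing set, so every word with the same value has one.

A nonempty word has a dividing set if and only if one of the following holds:

- it is $xv$, where $x\in X$ and $v$ has a dividing set;
- it is $yuy^{-1}v$, where $y$ is a letter and both $u$ and $v$ have dividing sets.

To see that one of these is necessary, note that the first letter is either deleted or has a partner. So the $O(m^2)$ segments of $w$ can be tested in order of length, each in $O(m)$ steps. ∎

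The next lemma attaches a composition to every stage of a word. Dehornoy [3] attaches to the letters of such words "levels" lying in a free left distributive system. The labels used here lie in a monoid, where a cancellation law can be applied to them.

Let $N$ be a monoid, and let $\lambda$ be a map from terms to $N$ such that
$$\lambda(s*t)\lambda(s)=\lambda(s)\lambda(t)\tag{1}$$
for all terms $s,t$. This is the law $a\circ b=ab\circ a$ of [10]. Extend $\lambda$ multiplicatively to compositions. A *walk* for the word $w_1\cdots w_m$ is a sequence $f_0,\dots,f_m$ in $N$ such that, for $x\in X$,
$$f_i=f_{i-1}\lambda(x)\ \text{ if } w_i=x,\qquad f_{i-1}=f_i\lambda(x)\ \text{ if } w_i=x^{-1}.$$

**Lemma 3.**

(i) *For each composition $S$, some word of value $\bar S$ has a walk from $1$ to $\lambda(S)$.*

(ii) *If $N$ is right cancellative, then the reduced word of $\bar S$ has such a walk, and $\lambda(S)$ depends only on $\bar S$.*

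(iii) *If $g\in\mathcal M$, then every initial segment of the reduced word of $g$ has its value in $\mathcal M$.*

*Proof.* (i) Walks can be joined end to end. A walk multiplied on the left by a member of $N$ is a walk for the same word. A walk read backwards is a walk for the inverse word. By the first two observations it suffices to treat a single term, which we do by induction. A variable $x$ has the walk $1,\lambda(x)$.

Let $u$ and $v$ be words that serve for $s$ and $t$. Follow the walk for $u$ from $1$ to $\lambda(s)$. Then follow $\lambda(s)$ times the walk for $v$, arriving at $\lambda(s)\lambda(t)$, which equals $\lambda(s*t)\lambda(s)$ by (1). Finally follow, backwards, $\lambda(s*t)$ times the walk for $u$. The result is a walk for $uvu^{-1}$ from $1$ to $\lambda(s*t)$.

(ii) If $w_iw_{i+1}=x^{-1}x$, then $f_{i-1}=f_i\lambda(x)=f_{i+1}$. If $w_iw_{i+1}=xx^{-1}$, then $f_{i-1}\lambda(x)=f_i=f_{i+1}\lambda(x)$, and right cancellation again gives $f_{i-1}=f_{i+1}$. So a cancellation in the word can be carried out in the walk without changing its ends. This gives a walk for the reduced word. Right cancellation also shows that $f_{i-1}$ determines $f_i$, so the reduced word has only one walk starting at $1$.

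(iii) Apply (ii) with $N=\mathcal M$ and $\lambda(t)=\bar t$. The entries of the walk lie in $\mathcal M$, and they are the values of the initial segments. ∎

We can now define the division form $|g|$ of an element $g\in F$, when it exists, by recursion on the length of the reduced word $w$ of $g$. Suppose that $w$ has a dividing set. Among all such sets choose $I=\{i_1>\cdots>i_k\}$ with $i_1$ greatest, then $i_2$ greatest, and so on. If $|g_{i_1}|,\dots,|g_{i_k}|$ exist, let
$$|g|=(|g_{i_1}|*w_{i_1})\circ\cdots\circ(|g_{i_k}|*w_{i_k}).\tag{2}$$
In particular, $|1|$ is the empty composition and $|x|=x$ for $x\in X$.

This is a division algorithm. One first finds the longest initial segment $u$ of $w$ that is followed by a positive letter $x$ for which $(\bar u*x)^{-1}g$ is quasipositive. One divides by $\bar u*x$, which amounts to deleting that letter, and repeats the step on the shortened word. The positions found in this way decrease, since a position that can be deleted at a later stage could also have been deleted at an earlier one. The whole procedure is then applied to each of the segments $u$.

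**Theorem 4.** *Let $g\in F$ have the reduced word $w$, of length $m$. The following are equivalent.*

(a) *$g\in\mathcal M$.*

(b) *Every initial segment of $w$, including $w$ itself, is quasipositive.*

(c) *$|g|$ exists.*

*When they hold, $|g|$ has the value $g$. The element $g$ is a pure conjugate if and only if* (b) *holds and $w$ has exponent sum $1$. In that case $|g|$ is a single term, and it is the only term in division form with value $g$.*

*Membership in $\mathcal C$ and in $\mathcal M$ can be decided in $O(m^3)$ steps. If equal subterms are shared, $|g|$ has size $O(m^2)$ and can be computed in polynomial time.*

*Proof.* Whenever $|g|$ exists it has the value $g$, by Lemma 2(i) and induction. So (c) implies (a). By Lemma 3(iii), (a) implies (b).

We prove that (b) implies (c) by induction on $m$. Each proper initial segment of $w$ is reduced and satisfies (b), so $|g_i|$ exists for all $i\le m$. By Lemma 2(iii), $w$ has a dividing set. Hence (2) defines $|g|$.

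The exponent sum of $\bar S$ is the length of $S$. So $\mathcal C$ consists of the members of $\mathcal M$ with exponent sum $1$, and for these $|g|$ is a single term. Uniqueness holds because the division form of an element has that element as its value.

Lemma 2(iii) tests (b) in $O(m^3)$ steps. The greatest dividing set of each initial segment is found by polynomially many such tests. Finally, the construction of $|g|$ involves only the terms $|g_i|*w_i$ with $w_i$ positive. There are at most $m$ of these, and each is built from a variable and at most $m$ earlier ones. ∎

**Remarks.** Condition (b) is stronger than the quasipositivity of $w$. Let $a,b,c,d\in X$ be distinct, and for $i,k,l\ge1$ let
$$w=a^i\,b\,a^{-k}\,c\,a^l\,b^{-1}.$$
This word is quasipositive if and only if $k\le l$. Its proper initial segments are all quasipositive if and only if $k\le i$. So $wdw^{-1}$ is a pure conjugate if and only if $k\le\min(i,l)$. By the pumping lemma, the words $w$ satisfying this inequality do not form a context-free language. It follows that the reduced words representing pure conjugates do not form one either, when $X$ has at least four elements.

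Theorem 4 also decides left division in $\mathcal C$. For $a,b\in\mathcal C$, the equation $a*c=b$ has a solution $c\in\mathcal C$ if and only if $a^{-1}ba$ passes the test.

We turn to the identities of conjugation, whose description is the subject of [12]. Call a word *admissible* if all its initial segments have their values in $\mathcal M$. For an admissible word $w$ and a position $i$ carrying a positive letter, let $c_i$ be the term $|g_i|*w_i$. If $I=\{i_1>\cdots>i_k\}$ divides $w$, put
$$S(w,I)=c_{i_1}\circ\cdots\circ c_{i_k}.$$
Let $\Gamma$ consist of the left distributive law, the law $(x*x)*y=x*y$, and the laws
$$S(w,I)*z=|\bar w|*z.\tag{3}$$
Here $w$ is reduced and admissible, $I$ divides $w$, and $z$ is a variable not occurring in $w$.

The laws (3) say that the outcome of a division does not depend on which dividing set is used. For example, $xyx^{-1}yxy^{-1}$ has the two dividing sets $\{5,2\}$ and $\{4,1\}$. Modulo left distributivity, the resulting law is the one in Theorem 1(i).

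Write $s\equiv t$ if $s=t$ follows from $\Gamma$. Write $S\approx T$ if $S*t\equiv T*t$ for every term $t$. The relation $\approx$ is compatible with $\circ$, and $s\equiv t$ implies $s\approx t$. Left distributivity gives $S*(s*t)\equiv(S*s)*(S*t)$. Together with the law $(x*x)*y=x*y$, this yields
$$S\circ t\approx(S*t)\circ S,\qquad S*(t*t)\approx S*t.\tag{4}$$

**Lemma 5.** *If $w$ is admissible, though not necessarily reduced, and $I$ divides $w$, then $S(w,I)\approx|\bar w|$.*

*Proof.* We use induction on the length of $w$. If $w$ is reduced, this is (3). Otherwise cancel a pair of letters to get $w'$, and use the notation of Lemma 2(ii). The word $w'$ is admissible, and the terms $c_j$ at the surviving positions are unchanged. If $r\notin I$, then $S(w,I)=S(w',I)$ and we are done.

Suppose $r\in I$. It is enough to show that $S(w,I)\approx S(w',I')$. Let $C$ be the composition of the $c_j$ with $j\in J$, in decreasing order of $j$. The two compositions differ only in that one has the block $c_{i'}\circ C$ where the other has $C\circ c_i$.

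The word $u=w_1\cdots w_{i-1}$ has its value in $\mathcal M$, so it has a dividing set $K$. By Lemma 2(ii), either $K\cup J$ or $K\cup J\cup\{i\}$ divides $w_1\cdots w_{i'-1}$. This word and $u$ are admissible and shorter than $w$. Applying the induction hypothesis to both of them gives
$$|g_{i'}|\approx C\circ|g_i|\qquad\text{or}\qquad |g_{i'}|\approx C\circ c_i\circ|g_i|.$$
Since $w_i=w_{i'}=x$, it follows that $c_{i'}\equiv C*c_i$ or $c_{i'}\equiv C*(c_i*c_i)$. In either case (4) gives
$$c_{i'}\circ C\approx(C*c_i)\circ C\approx C\circ c_i.\qquad∎$$

**Theorem 6.** *$S\approx|\bar S|$ for every composition $S$. The set $\Gamma$ is a basis for the identities of racks, and $\Gamma\cup\{x*x=x\}$ is a basis for the identities of group conjugation.*

*Proof.* We first show that
$$|g|\circ|h|\approx|gh|\qquad(g,h\in\mathcal M),\tag{5}$$
by induction on the length of $h$. Let $u$ and $v$ be the reduced words of $g$ and $h$. By Lemma 3(iii), $uv$ is admissible.

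Each entry of $|h|$ has the form $|h'|*x$, where $h'$ is the value of a proper initial segment of $v$. Use (4) to move $|g|$ to the right past all these entries. Each of them becomes $|g|*(|h'|*x)$, which is $\equiv|gh'|*x$ by the induction hypothesis. Hence $|g|\circ|h|\approx S(uv,I)$, where $I$ combines the greatest dividing sets of $u$ and $v$. Lemma 5 now gives (5).

Next,
$$|g|*x\approx|g*x|\qquad(g\in\mathcal M,\ x\in X).\tag{6}$$
To see this, let $u$ be the reduced word of $g$. Each initial segment of $uxu^{-1}$ has the value $g'$ or $(g*x)g'$, where $g'$ is the value of an initial segment of $u$. So $uxu^{-1}$ is admissible. Its middle position divides it, and Lemma 5 gives (6).

Now $S\approx|\bar S|$ follows by induction on the number of occurrences of variables in $S$. If $S$ has length at least two, use (5). If $S$ is a single term $T*x$, then $T\approx|\bar T|$, so $T*x\equiv|\bar T|*x$, and (6) applies.

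The laws in $\Gamma$ hold in racks, by Theorem 1(iii) and Lemma 2(i). Hence they hold for conjugation. Conversely, if $S*x=T*y$ holds in all racks, then $x=y$ and $\bar S=\bar T$. So $S\approx T$, and the identity follows from $\Gamma$.

Finally, suppose that $S*x=T*y$ holds for conjugation in $F$. Then $x=y$. Since the centralizer of $x$ is generated by $x$, we have $\bar T=\bar Sx^j$ for some integer $j$, and by symmetry we may take $j\ge0$. Thus $T\approx S\circ x\circ\cdots\circ x$, with $j$ copies of $x$. Together with $x*x=x$, this yields $T*x=S*x$. ∎

The basis in Theorem 6 is infinite, and we make no claim that it is irredundant.

Jedlička [7] considers the open question whether Theorem 1(ii) has an analogue without idempotence: do left divisible left distributive algebras satisfy all the identities of racks? He proves that they do when the map $a\mapsto a*a$ is onto. That assumption can be dropped.

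**Corollary 7.** *The left divisible left distributive algebras generate the same variety as the racks. It is the variety defined by $\Gamma$.*

*Proof.* Every rack is left divisible. Conversely, let $A$ be left distributive and left divisible, and fix an assignment of the variables in $A$. Let $N$ be the monoid of surjections $A\to A$ under composition; it is right cancellative. Let $\lambda(t)\in N$ be left translation by the value of $t$ in $A$. Then (1) is the left distributive law.

By Lemma 3(ii), $\bar S=\bar T$ implies $\lambda(S)=\lambda(T)$, so $S*x$ and $T*x$ have the same value in $A$. By Theorem 1(iii), $A$ satisfies every identity of racks. The last assertion is part of Theorem 6. ∎

In the decidability assertion of Theorem 4, the basis $X$ cannot be replaced by an arbitrary finite subset of $F$.

**Proposition 8.** *Some finite subset of a finitely generated free group has a nonrecursive closure under $*$.*

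*Proof.* Let $G$ be a finitely presented group with unsolvable word problem, given by a finite monoid presentation with generating set $A$. Let $F$ be free on $A\cup\{t,z\}$, where $t$ and $z$ are new letters. Replace each defining relation $u=v$ by $ut^{\ell(v)}=vt^{\ell(u)}$, where $\ell$ denotes length, and add the relations $at=ta$ for $a\in A$. For each of the resulting relations $u'=v'$, put $u'v'^{-1}$ and its inverse into a set $R$. Let $Y=A\cup\{t,z\}\cup R$, and let $D$ be the closure of $Y$ under $*$.

We claim that a positive word $u$ over $A$, of length $n$, represents the identity $e$ of $G$ if and only if $(ut^{-n})*z\in D$.

Suppose $u$ represents $e$. For large $k$, the new relations transform $ut^k$ into $t^{n+k}$. Each step multiplies the word on the left, in $F$, by some $p*r$, with $r\in R$ and $p$ a positive word over $A\cup\{t\}$. Both $p*r$ and its inverse lie in $D$. Hence $ut^{-n}$ is a product of members of $D$, and so $(ut^{-n})*z\in D$.

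Conversely, each member of $D$ has the form $h*y$, where $y\in Y$ and $h$ is a product of conjugates of members of $Y$. Suppose $h*y=(ut^{-n})*z$. Counting the exponent sum in $z$ shows that $y=z$, and so $h=ut^{-n}z^j$ for some $j$. Map $F$ to $G\times\mathbb Z$ by
$$a\mapsto(a,1),\qquad t\mapsto(e,1),\qquad z\mapsto(e,0).$$
This map kills $R$ and $z$, and it sends $h$ to $(u,0)$. Each factor of $h$ conjugate to a member of $A\cup\{t\}$ would contribute $1$ to the second coordinate, so there are no such factors. All the other factors are killed. Hence $u$ represents $e$. ∎
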